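\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem*{uthm}{Theorem}
\newtheorem*{ucrl}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{urmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\CC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}

\begin{document}

\title[Undecidability in spaces of curves]
{Undecidability of the components of spaces of curves with constrained curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a manifold of dimension at least three, for instance the $3$-sphere. We construct a nonempty $C^1$-open set of Riemannian metrics on $M$ for which no algorithm decides whether two closed curves of curvature less than $1$ are homotopic through such curves. In fact, the word and conjugacy problems of any finitely presented group can be embedded in the based and free versions of this question, using curves which are all regularly homotopic. The result persists if the curvature bound is relaxed by any prescribed factor. It follows that the length needed to carry out a homotopy admits no computable bound.
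\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Fix a Riemannian manifold $(M,g)$ and a number $\ka>0$, and take two closed curves in $M$ whose curvature is everywhere less than $\ka$. The first question about them is whether they are joined by a homotopy which never violates this bound. Let $\CC_g^\ka$ be the space of all such curves, and let $\CC_g^\ka(u,v)$ be the analogous space of arcs with initial direction $u$ and final direction $v$. We are asking how to tell the components of these spaces apart.

If the bound is dropped, then a theorem of Smale \cite{Smale} identifies the components of the based and free spaces with the elements and the conjugacy classes of $\pi_1(UTM)$, where $UTM$ is the unit tangent bundle. When $M$ is closed and of dimension two or three, this is a $3$-manifold group, so both questions can be settled by an algorithm \cite{AFW}. A finite bound creates further components. On surfaces of constant curvature these have been described in many cases by explicit geometric conditions, notably by Saldanha and Z\"uhlke \cite{SZsphere,SZflat,SZflat2,SZhyp}. One would like to have a description for an arbitrary metric. We show that, from dimension three on, no effective one exists.

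\begin{uthm}
Let $(M,\bar g)$ be a Riemannian manifold of dimension $n\ge3$ and $B\subset M$ an open coordinate ball. Let $G=\langle S\mid R\rangle$ be a finitely presented group, and let $0<\ka_1\le\ka_2<\infty$. There exist a metric $g$ equal to $\bar g$ outside a compact subset of $B$, a direction $u$, and arcs $\alpha$, $\beta$ and $\lambda_s$ $(s\in S^{\pm1})$ in $B$ such that, for every word $w=s_1\cdots s_k$, the concatenation
\[
 \ga_w=\alpha*\lambda_{s_1}*\dots*\lambda_{s_k}*\beta
\]
is a smooth closed curve starting in the direction $u$, and the following holds. For every metric $g'$ in some $C^1$-neighborhood of $g$ and every $\ka\in[\ka_1,\ka_2]$, all the $\ga_w$ have $g'$-curvature less than $\ka$, and:
\begin{enumerate}
\item[(a)] $\ga_w$ and $\ga_{w'}$ lie in the same component of $\CC^\ka_{g'}(u,u)$ if and only if $w=w'$ in $G$.
\item[(b)] $\ga_w$ and $\ga_{w'}$ lie in the same component of $\CC^\ka_{g'}$ if and only if $w$ and $w'$ are conjugate in $G$.
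\end{enumerate}
\end{uthm}

Since $UTB$ is simply connected, the curves $\ga_w$ are all regularly homotopic. Thus the whole of $G$ is produced by the curvature bound. The ratio $\ka_2/\ka_1$ may be as large as desired. Two of these curves are either homotopic with curvature less than $\ka_1$, or not even homotopic with curvature less than $\ka_2$.

By the theorem of Novikov and Boone \cite{Novikov,Boone}, some finitely presented group has unsolvable word problem. Write $\ga_\emptyset=\alpha*\beta$.

\begin{ucrl}
Apply the theorem to such a group. Then, in each of the spaces $\CC^\ka_{g'}(u,u)$ and $\CC^\ka_{g'}$:
\begin{enumerate}
\item[(a)] No algorithm decides, given $w$, whether $\ga_w$ lies in the component of $\ga_\emptyset$.
\item[(b)] There is no computable function $L$ such that every $\ga_w$ in this component can be joined to $\ga_\emptyset$ through curves of length at most $L(|w|)$.
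\end{enumerate}
\end{ucrl}

Note that the length of $\ga_w$ itself grows linearly with $|w|$. Nothing noncomputable is hidden in the metric. Because the set of metrics is open, on $\mathbb S^3\subset\R^4$ one may take the restriction of a tensor whose coefficients are polynomials over $\mathbb Q$.

The main case is $n=3$. In high dimensions one could confine the curves to a domain with convex boundary and complicated fundamental group. In dimension three every compact domain has solvable word problem, so another mechanism is required. Our method does not apply to surfaces, and we leave open whether the problem is decidable for $n=2$.

The starting point is the theorem of \cite{SZhyp} that the curves in $\Hh^2$ with given end-directions and curvature in an open subinterval of $[-1,1]$ form an empty or contractible space. In the same spirit, a curve of small curvature crossing a hyperbolic region with free fundamental group remembers one element of this group, and essentially nothing else. We use two such regions, called chambers, and join them by lenses. A curve leaves a chamber almost orthogonally to its face, that is, close to the zero section of the cotangent bundle of the face. The lens is designed so that geodesics carry one zero section close to a set which meets the other along a graph $H$. The point where the curve enters the lens can then slide along $H$, and this changes the two stored elements simultaneously. Since phase space has dimension at least four, the two copies of $H$ may have unrelated cyclic orders at a vertex. No gluing of $3$-manifolds along their boundaries allows this, and it is enough to encode any presentation.

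\subsection*{Related results}
Dubins \cite{Dubins} discovered that a curvature bound can disconnect a regular homotopy class of plane curves. The components were later determined in \cite{AR,SZflat}, and the homotopy type in \cite{SZflat2}. For the round sphere see \cite{Little,Saldanha,SZsphere}, and for hyperbolic surfaces see \cite{SZhyp}, where these spaces are also studied for general metrics. In higher dimensions, trapped arcs of bounded curvature in $\R^3$ appear in \cite{Ayala}, and nondegenerate curves in Riemannian manifolds are considered in \cite{MS}.

The passage from unsolvability to noncomputable geometric bounds, as in part (b) of the corollary, follows ideas of Gromov and Nabutovsky \cite{Nab1,Nab2}. There the unsolvable problem comes from high-dimensional topology or from the fundamental group of the ambient manifold. Undecidability is also known for orbits of three-dimensional dynamical systems \cite{Moore,CMPP}. Those constructions store information in the digits of the initial point, and so depend on exact data. Here it is stored along the curve, which is why it survives perturbation of the metric.

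Several of our tools are borrowed. The algebra of \S2 is a planar form of Mihailova's fiber product \cite{Mihailova}. The second step in the proof of Lemma \ref{L:Phi} is a case of Gromov's h-principle for subcritical isotropic embeddings \cite{Gromov}; compare its use in \cite{BHS}. Lemma \ref{L:mechanical} is a version of a theorem of Turaev \cite{Turaev}; see also \cite{BT}. The argument of \S5 is modeled on Conley's isolating neighborhoods \cite{Conley}. The versions that we need are proved below.

\subsection*{Outline of the sections}
In \S1 we fix notation and record two facts about curves of small curvature in $\Hh^n$. In \S2 a presentation is encoded by two planar embeddings of one graph. In \S3 we find a limit of symplectic maps taking one embedding to the other, and in \S4 it is approximately realized by the geodesics of a metric on $\mathbb S^1\times\R^{n-1}$. Section 5 defines a $G$-valued invariant of components. The required homotopies are constructed in \S6, where the theorem and its corollary are proved.

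\section{Basic definitions and results}

For a regular curve, $\mathbf t$ denotes the unit tangent, a prime denotes differentiation with respect to arc-length $s$, and $\mathbf k=D\mathbf t/ds$. The \emph{curvature} is $|\mathbf k|$. A \emph{direction} is a nonzero tangent vector up to positive multiples.

\begin{dfn}[spaces of curves]
Let $\CC_g^\ka(u,v)$ be the set of regular $C^2$ curves $[0,1]\to M$ with initial direction $u$, final direction $v$ and curvature less than $\ka$. Let $\CC^\ka_g$ be the set of regular $C^2$ curves $\R/\mathbb Z\to M$ with curvature less than $\ka$. Both carry the $C^2$ topology, and ``component'' means path component.
\end{dfn}

Concatenations are always reparametrized with constant speed. After such a reparametrization, an element of $\CC_g^\ka(u,u)$ or $\CC^\ka_g$ is a closed $C^1$ curve which is piecewise $C^2$. The estimates below apply to all piecewise $C^2$ curves of class $C^1$.

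Regard $\Hh^n$ as the hyperboloid in Minkowski space, so that $\ga''=\ga+\mathbf k$. Let $e$ be a spacelike unit vector and $f=\ga\cdot e$. This is the hyperbolic sine of the signed distance from $\ga$ to the hyperplane $e^\perp$. The tangential part of $e$ has norm $\sqrt{1+f^2}$, whence
\begin{equation}\label{E:f}
 |f''-f|\le|\mathbf k|\sqrt{1+f^2}.
\end{equation}
The \emph{chord} of an arc is the unit-speed geodesic $c\colon[0,d]\to\Hh^n$ joining its endpoints. Extending $c$ to $\R$, we obtain coordinates
\[
 (x,z)\longmapsto\sqrt{1+|z|^2}\,c(x)+z
\]
on $\Hh^n$, where $z\in\R^{n-1}$ ranges over the orthogonal complement of the plane of $c$. The metric becomes
\begin{equation}\label{E:fermi}
 (1+|z|^2)\,dx^2+|dz|^2-\frac{(z\cdot dz)^2}{1+|z|^2}.
\end{equation}
In this section, the meaning of ``small'' and the constants implicit in $O(\cdot)$ depend only on $n$. In particular, they do not depend on lengths.

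\begin{lem}[curves of small curvature]\label{L:graph}
Let $k>0$ be small. An arc in $\Hh^n$ of curvature at most $k$ whose chord has length $d\ge2$ is the graph of a function $z\colon[0,d]\to\R^{n-1}$ with $\|z\|_{C^2}=O(k)$. Conversely, the graph of a function with $\|z\|_{C^2}\le k$ has curvature $O(k)$.
\end{lem}

\begin{proof}
Suppose that $|z|$ has a positive maximum along the arc, and let $e=z/|z|$ at that point. Then $f=\ga\cdot e$ also has a maximum there, so \eqref{E:f} gives $\max|z|=O(k)$. Applying \eqref{E:f} to all unit vectors $e\in\R^{n-1}$ yields $z''=O(k)$. As the arc has length at least $2$, interpolation gives $z'=O(k)$. The metric \eqref{E:fermi} is independent of $x$, is Euclidean up to $O(|z|^2)$, and has Christoffel symbols $O(|z|)$. Hence $x'=1+O(k^2)$ and $x''=O(k)$, which proves the first assertion. The converse follows from the same properties of \eqref{E:fermi}.
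\end{proof}

An ordered pair $(v_0,v_1)$ of unit vectors tangent to $\Hh^n$ is \emph{$k$-aligned} if their basepoints are at distance at least $2$ and each vector makes an angle at most $k$ with the geodesic from the first basepoint to the second. A smooth arc is \emph{straight-ended} if it is a geodesic near each endpoint. Concatenations of such arcs with matching directions are smooth.

\begin{lem}[standard arcs]\label{L:standard}
Let $k>0$ be small.
\begin{enumerate}
\item[(a)] Each $k$-aligned pair is joined by a straight-ended arc $\sigma(v_0,v_1)$ of curvature $O(k)$. It is independent of $k$, depends continuously on the pair, and is natural under isometries.
\item[(b)] Let $\ga$ be a straight-ended arc from $v_0$ to $v_1$ of curvature at most $k$, with chord of length at least $2$. Then $(v_0,v_1)$ is $O(k)$-aligned, and $\ga$ is homotopic to $\sigma(v_0,v_1)$ through straight-ended arcs from $v_0$ to $v_1$ of curvature $O(k)$.
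\end{enumerate}
\end{lem}

\begin{proof}
The geodesics tangent to $v_0$ and $v_1$ are graphs of functions $z_0$ over $[0,1]$ and $z_1$ over $[d-1,d]$, of $C^2$ norm $O(k)$. Fix a smooth function $\chi$ on $[0,\infty)$ which equals $1$ near $0$ and is supported in $[0,1)$. Let $\sigma(v_0,v_1)$ be the graph of $\chi(x)z_0(x)+\chi(d-x)z_1(x)$. For (b), interpolate linearly between this function and the one whose graph is $\ga$. All the estimates follow from Lemma \ref{L:graph}.
\end{proof}

\section{Two planar pictures of a presentation}

We first enlarge the presentation $\langle S\mid R\rangle$ without changing $G$. Add two new generators, and declare each of them to be a relator. Call one of them $o$, so that $o=1$ in $G$. For each generator $s$, add the unreduced relator $ss^{-1}$. Discard empty relators.

Let $H$ be a wedge of oriented circles, with one circle (or \emph{edge}) for each occurrence of a letter in a relator. Parametrize each edge by $[0,1]$, and let $F=\pi_1(H)$. An \emph{embedding} of $H$ in a Euclidean space will mean an injective map which sends the vertex to $0$, is a smooth immersion on each edge, and runs along a straight segment with unit speed near each end of each edge.

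\begin{lem}[planar encoding]\label{L:algebra}
For $j=1,2$ there exist a finite set $\Delta_j\subset\R^2$ with at least two points, an embedding $i_j\colon H\to\R^2\smallsetminus\Delta_j$, and a homomorphism $\psi_j$ from $\Gamma_j=\pi_1(\R^2\smallsetminus\Delta_j,0)$ to $G$, with the following properties. Let $\phi_j\colon F\to\Gamma_j$ be induced by $i_j$.
\begin{enumerate}
\item[(a)] $\Gamma_1$ is free on $S$, $\psi_1$ is the canonical projection, and $\phi_1$ is onto.
\item[(b)] $\psi_1\phi_1=\psi_2\phi_2$.
\item[(c)] $\ker\psi_1=\phi_1(\ker\phi_2)$.
\end{enumerate}
\end{lem}

\begin{proof}
To define $i_1$, take disjoint sectors at $0$, one for each generator $s$, and put one puncture in each. In the sector of $s$, draw the edges labeled $s^{\pm1}$ as nested loops around the puncture, oriented according to the sign. Then $\phi_1$ takes each edge to its letter, and (a) holds.

To define $i_2$, take one sector for each relator. Let $x_1,\dots,x_d$ be the edges which spell it. Draw $x_1,\dots,x_{d-1}$ side by side as counterclockwise petals, each around a puncture of its own. Order them so that their product is homotopic to a simple loop enclosing all of them. Draw $x_d$ as such a loop, oriented clockwise. (If $d=1$, it encloses nothing.) Thus $\phi_2(x_1\cdots x_d)=1$.

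The petals of all the sectors freely generate $\Gamma_2$. Let $\psi_2$ send each petal to its letter. Then (b) holds on the petals by definition, and on each $x_d$ because the relator is trivial in $G$. It follows that $\phi_1(\ker\phi_2)\subset\ker\psi_1$. The former subgroup is normal, since $\phi_1$ is onto, and it contains all the relators. This proves (c).
\end{proof}

\section{A symplectic map between the two pictures}

Let $m=n-1\ge2$. We regard $\R^2$ as a subspace of $\R^m$, and $\R^m$ as the zero section $\{p=0\}$ of $\R^{2m}=\{(q,p)\}$. Put
\[
 A_j=(\R^2\smallsetminus\Delta_j)\times\R^{m-2}\subset\R^m,\qquad
 \nu=\tfrac12(p\cdot dq-q\cdot dp),\qquad \omega=d\nu .
\]
The Hamiltonian field $W$ of a function $\mathcal H$ is defined by $\omega(\cdot,W)=d\mathcal H$.

\begin{lem}[matching the embeddings]\label{L:Phi}
There exist a locally Lipschitz homeomorphism $\Phi=(\Phi_q,\Phi_p)$ of $\R^{2m}$ and a compact neighborhood $U\subset A_1$ of $i_1(H)$ in $\R^m$, which deformation retracts onto $i_1(H)$, such that:
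\begin{enumerate}
\item[(a)] $\Phi$ is a locally uniform limit of compactly supported Hamiltonian diffeomorphisms.
\item[(b)] $\Phi\circ i_1=i_2$, and $\Phi_q(q,0)\in A_2$ for all $q\in U$.
\item[(c)] $\Phi_p(q,0)\ne0$ for all $q\in\partial U$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: the vertex.} Let $e_k(0)$ and $e_k(1)$ be the unit vectors along which the $k$-th half-edge leaves $0$ under $i_1$ and $i_2$. Join them by smooth paths $e_k(r)$ in the unit sphere of $\R^{2m}$ which are pairwise distinct at each time $r\in[0,1]$.

A function on $\R^{2m}\smallsetminus\{0\}$ which is positively homogeneous of degree $2$ can be chosen arbitrarily on the sphere, where its radial derivative is twice its value. Its differential can therefore be prescribed freely at finitely many points of the sphere. Choose a smooth family of such functions whose Hamiltonian fields at $e_k(r)$ equal $\dot e_k(r)$. These fields are homogeneous of degree $1$. Hence their flow is complete and commutes with positive dilations. It preserves $\omega$ and the radial field, so it preserves $\nu$.

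The time-one map extends to a Lipschitz homeomorphism $\Psi$ fixing $0$, and $\Psi\circ i_1=i_2$ near the vertex. Cutting off the Hamiltonians near $0$ and $\infty$ gives compactly supported Hamiltonian diffeomorphisms which agree with $\Psi$ on any given spherical shell. Such a diffeomorphism takes the ball inside the shell to the same set as $\Psi$ does. Therefore $\Psi$ satisfies (a).

\emph{Step 2: the edges.} Since $2m\ge4$, general position provides a smooth family of embeddings $\iota_r\colon H\to\R^{2m}$ from $\Psi\circ i_1$ to $i_2$. We may take it independent of $r$ near the vertex, and stationary for $r$ near $0$ and $1$. For a given edge, let $a(r)$ be the integral of $\iota_r^*\nu$ over it. As $\nu$ vanishes on $\R^m$ and is preserved by $\Psi$, the function $a$ vanishes near $0$ and $1$.

We now modify the family so that $a\equiv0$. Choose a point in the stationary straight part of the edge, other than the vertex. By compactness, a small ball about it meets every $\iota_r(H)$ only in a fixed segment. After an orthogonal change of coordinates, applied to both $q$ and $p$, the segment lies on the $q_1$-axis. Replace it by the graph
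\[
 q_2=\chi(r)\,b(q_1),\qquad p_2=-a(r)\,b^*(q_1)/I,\qquad\text{where } I=\int b^*\,db,
\]
the remaining coordinates being zero. Here $\chi\colon[0,1]\to[0,1]$ is smooth, equals $1$ on the support of $a$, and vanishes at $0$ and $1$. The functions $b$ and $b^*$ are a small bump function multiplied by $\sin kq_1$ and $\cos kq_1$, with $k$ so large that $I>\max|a|$. The graph stays in the ball, and the integral of $\nu$ changes by $\int p_2\,dq_2=-a(r)$. Do this for every edge, using disjoint balls.

The covector field $\omega(\cdot,\partial_r\iota_r)$ along $\iota_r$ vanishes near the vertex, and its integral over each edge is $-\dot a(r)=0$. Thus its restriction to each edge has a primitive which vanishes near both ends. Using tubular neighborhoods, extend these primitives to a smooth family of compactly supported functions $\mathcal H_r$, vanishing near $0$, whose full differential along $\iota_r(H)$ is $\omega(\cdot,\partial_r\iota_r)$. Their flow carries $\iota_0$ to $\iota_r$. Following $\Psi$ by its time-one map gives a homeomorphism $\Phi^0$ which satisfies (a) and $\Phi^0\circ i_1=i_2$.

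\emph{Step 3: the boundary of $U$.} Let $U\subset A_1$ be a regular neighborhood of $i_1(H)$ with smooth boundary, so thin that $\Phi^0_q(U)\subset A_2$. The map $\Phi^0$ is smooth away from $0$, and $\dim\partial U=m-1$. By Sard's theorem there are arbitrarily small $p_0\in\R^m$ with $-p_0\notin\Phi^0_p(\partial U)$. The compact sets $\Phi^0(\partial U)$ and $i_2(H)$ are disjoint. Multiply the Hamiltonian $-p_0\cdot q$ by a fixed compactly supported function equal to $1$ near the former and to $0$ near the latter. For small $p_0$ its time-one map is close to the identity, translates $\Phi^0(\partial U)$ by $(0,p_0)$, and fixes $i_2(H)$. Following $\Phi^0$ by this map gives $\Phi$.
\end{proof}

A \emph{potential} is a smooth function $V(\tau,q)$ with compact support in $(0,\tau_0)\times\R^m$, for some $\tau_0>0$. Its \emph{mechanical map} is the transformation of $\R^{2m}$ obtained by solving $\dot q=p$, $\dot p=-\nabla_qV$ from time $0$ to time $\tau_0$.

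\begin{lem}[mechanical approximation]\label{L:mechanical}
The map $\Phi$ is a locally uniform limit of mechanical maps.
\end{lem}

\begin{proof}
The set $\mathcal M$ of such limits is closed under composition and under locally uniform limits. It contains $D(q,p)=(q+p,p)$. It also contains each shear $(q,p)\mapsto(q,p-\nabla f(q))$ with $f$ smooth: cut off $f$ far away, multiply it by a bump function of $\tau$ with integral $1$, and let $\tau_0\to0$. Composing $D$ on both sides with the shear $(q,p)\mapsto(q,p-q)$ gives $J(q,p)=(p,-q)$, which has order $4$.

The linear shears and $J$ generate $\mathrm{Sp}(2m,\R)$, and this group acts transitively on the nonzero linear forms. Conjugating shears by it, we see that $\mathcal M$ contains the Hamiltonian flow of every power of a linear form. Every polynomial is a linear combination of such powers.

Now take a compactly supported time-dependent Hamiltonian. On a large ball, approximate it in the $C^1$ norm by polynomials which are piecewise constant in time. Gronwall's inequality and the Lie--Trotter product formula show that its time-one map belongs to $\mathcal M$. The result follows from Lemma \ref{L:Phi}(a).
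\end{proof}

\section{Chambers and lenses}

Choose $\rho>0$ such that the closed Euclidean $\rho$-neighborhood $U'$ of $\Phi_q(U)$ lies in $A_2$. By compactness, there exists $\eta\in(0,\rho)$ such that on the set $Z=U\times\{|p|\le\eta\}$,
\begin{equation}\label{E:eta}
 |\Phi_q(q,p)-\Phi_q(q,0)|<\rho-\eta,\qquad\text{and}\qquad
 |\Phi_p(q,p)|>2\eta\ \text{ if } q\in\partial U.
\end{equation}

Give $\R^2\smallsetminus\Delta_j$ a complete hyperbolic metric whose ends are funnels. Extending the action of $\Gamma_j$ from $\Hh^2$ to $\Hh^m$ identifies $A_j$ with $\Hh^m/\Gamma_j$. The closed metric neighborhoods of the convex core are compact, exhaust $A_j$, and have convex preimage in $\Hh^m$. Choose such neighborhoods $K_1\supset U$ and $K_2\supset U'$, and let $D_j$ be the closed $1$-neighborhood of $K_j$. Finally, choose a metric $g_j$ on all of $\R^m$ which is the hyperbolic one near $D_j$ and is Euclidean outside a compact set.

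These data remain fixed. \emph{From now on, the constants implicit in $O(\cdot)$ and $\asymp$ depend only on them}, and not on any parameter introduced below.

\begin{dfn}[the model]
Let $\delta,\ell,\eps\in(0,1)$, let $V$ be a potential, and let $P\ge1/\delta$ satisfy $P^2>2\max V$. Define $T>0$ by
\[
 \cosh T=\delta P/\eps .
\]
The parameter $\eps$ is always chosen last, and so small that $T\ge2$ and $\cosh T\ge P^2$. Let $\chi\colon[T,T+\ell]\to[0,1]$ be smooth, equal to $0$ near $T$ and to $1$ near $T+\ell$. For $j=1,2$, consider the following Riemannian slabs:
\[
\begin{array}{lll}
\text{the \emph{chamber} }X_j: &[-T,T]\times\R^m, & dt^2+\cosh^2t\;g_j;\\[3pt]
\text{the \emph{neck} }N_j: &[T,T+\ell]\times\R^m, & dt^2+(1-\chi)\cosh^2t\;g_j+\chi P^4|dq|^2;\\[3pt]
\text{the \emph{core}}: &[0,\tau_0]\times\R^m, & (P^6-2P^4V)\,d\tau^2+P^4|dq|^2 .
\end{array}
\]
A \emph{lens} is obtained by gluing the ends $t=T+\ell$ of $N_1$ and $N_2$ to the ends $\tau=0$ and $\tau=\tau_0$ of the core, respectively. Take two lenses $Y^+$ and $Y^-$, and glue the end $t=T$ of $N_j\subset Y^\pm$ to the \emph{face} $t=\pm T$ of $X_j$. All gluings are the identity in $q$. The result is a smooth metric $g$ on
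\[
 X=X_1\cup Y^+\cup X_2\cup Y^-\cong\mathbb S^1\times\R^m .
\]
\end{dfn}

The \emph{state} of a unit vector $\mathbf t$ based over $q\in\R^m$ is the pair $(q,p)$, where $p_k=P^{-1}g(\mathbf t,\partial/\partial q_k)$. If $\mathbf t$ is based on a face and makes an angle $\theta$ with the normal to that face, then
\begin{equation}\label{E:angle}
 |p|\asymp P^{-1}\cosh T\,\sin\theta=(\delta/\eps)\sin\theta .
\end{equation}

Over $D_j$, the chamber is part of the complete hyperbolic manifold $\R\times A_j=\Hh^n/\Gamma_j$, where $t$ is the signed distance to $\Hh^m\subset\Hh^n$. Along a geodesic of this manifold, $\cosh t\sin\theta$ is constant (Clairaut's relation), $\theta$ being the angle with $\partial/\partial t$. If the geodesic meets $\{t=0\}$, then $t$ is monotone along it, and at $t=\pm T$ it satisfies
\begin{equation}\label{E:clairaut}
 \sin\theta\le1/\cosh T\le\eps .
\end{equation}

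\begin{lem}[crossing a chamber]\label{L:chamber}
There is a constant $c_1$, depending only on the fixed data, with the following property. Let $\Lambda\ge1$ and let $\eps$ be sufficiently small. Let $\ga$ be an arc in $\R\times A_j$ of curvature at most $\Lambda\eps$, with one endpoint in each of $\{\pm T\}\times D_j$. Then:
\begin{enumerate}
\item[(a)] $|t|<T$ on the interior of $\ga$.
\item[(b)] At both endpoints, $\ga$ is transverse to the face and $|p|\le c_1\Lambda\delta$.
\item[(c)] If both endpoints lie over $K_j$, then $\ga$ lies over the interior of $D_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift $\ga$ to $\Hh^n$, and apply \eqref{E:f} to $f=\pm\sinh t$. If $\Lambda\eps<\tanh T$, then $f''>0$ wherever $f\ge\sinh T$. So $f$ has no interior maximum there, which proves (a).

By Lemma \ref{L:graph} and \eqref{E:clairaut}, the tangents at the endpoints make angles $O(\Lambda\eps)$ with the normals. Now (b) follows from \eqref{E:angle}.

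The preimage of $\R\times K_j$ in $\Hh^n$ is convex, being an intersection of half-spaces orthogonal to $\Hh^m$. In the situation of (c) it therefore contains the chord. The arc lies within distance $O(\Lambda\eps)<1$ of its chord, and projection to $\Hh^m$ does not increase distances.
\end{proof}

\begin{lem}[crossing a lens]\label{L:lens}
Given $\Lambda\ge1$ and $\delta\in(0,1)$, one can choose $V$, $P$, $\ell$ and a number $R_0$ so that the following holds for all sufficiently small $\eps$. Let $\ga\colon[0,\infty)\to X$ be a unit-speed curve of curvature at most $\Lambda\eps$ which starts on a face of $X_1$, pointing into the adjacent lens, with state $\zeta\in Z$. Then $\ga$ crosses the lens inside $\{|q|<R_0\}$, transversely to the levels of $t$ and $\tau$, and reaches $X_2$ with a state at distance less than $\delta$ from $\Phi(\zeta)$.
\end{lem}

\begin{proof}
Let $Z'$ be the closed $1$-neighborhood of $Z$. By Lemma \ref{L:mechanical}, choose $V$ whose mechanical map is within $\delta/4$ of $\Phi$ on $Z'$.

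\emph{The core.} Geodesics parametrized by $\tau$ are the extremals of the Lagrangian $P^{-1}(P^6-2P^4V+P^4|\dot q|^2)^{1/2}$. Its conjugate momentum is the vector $p$ defined above, and its Hamiltonian is
\[
 -P^2\sqrt{1-2V/P^2}\,\sqrt{1-|p|^2/P^2}.
\]
After the constant $P^2$ is added, this converges smoothly on compact sets to $\frac12|p|^2+V$ as $P\to\infty$. For large $P$, therefore, a geodesic entering the core with state $\zeta'\in Z'$ crosses it transversely to the levels, and leaves with a state within $\delta/2$ of $\Phi(\zeta')$. The metric of the core is independent of $\ell$ and $\eps$. By Gronwall's inequality, once $P$ is fixed and $\eps$ is small, the same holds for all curves of curvature at most $\Lambda\eps$, with $3\delta/4$ in place of $\delta/2$. These curves remain in a fixed compact subset of the core.

\emph{The necks.} Write the metric as $dt^2+g^t$. Since $\cosh T\ge P^2$ and $\ell<1$, there is a constant $C$, depending only on $g_1$ and $g_2$, such that
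\[
 C^{-1}P^4|dq|^2\le g^t\le C\cosh^2T\,|dq|^2,\qquad -Cg^t\le\partial g^t/\partial q_k\le Cg^t .
\]
A unit-speed curve satisfies
\[
 Pp_k'=\tfrac12\,\frac{\partial g^t}{\partial q_k}(q',q')+g\Big(\mathbf k,\frac{\partial}{\partial q_k}\Big),\qquad
 (t')^2=1-P^2(g^t)^{-1}(p,p).
\]
Using $g^t(q',q')\le1$ and $\eps\cosh T=\delta P$, we obtain
\[
 |q'|+|p'|=O(\Lambda),\qquad (t')^2=1-O(|p|^2/P^2).
\]
Take $P$ so large that, in addition, $|t'|\ge\frac12$ whenever the state is within distance $1$ of $Z'\cup\Phi(Z')$. For small $\ell$, each neck is then crossed in time at most $2\ell$, during which the state changes by $O(\Lambda\ell)$. This estimate is uniform in $\eps$. Since $\Phi$ is uniformly continuous on $Z'$, we may fix $\ell$ so that the two necks together contribute an error less than $\delta/4$.
\end{proof}

Given $\Lambda\ge1$, we henceforth fix $\delta\in(0,1)$ such that
\begin{equation}\label{E:delta}
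 \delta<\eta\qquad\text{and}\qquad c_1\Lambda\delta\le\eta,
\end{equation}
and then choose the remaining parameters so that Lemmas \ref{L:chamber} and \ref{L:lens} hold.

\section{An invariant of the components}

\begin{dfn}[guided curve]
A closed regular curve is \emph{guided} if, starting from some parameter value, it is a concatenation $\ga_1*\ga^+*\ga_2*\ga^-$, where:
\begin{enumerate}
\item[(i)] $\ga_j$ lies in $[-T,T]\times D_j\subset X_j$ for $j=1,2$;
\item[(ii)] $\ga^\pm$ lies in $Y^\pm\cap\{|q|\le R_0\}$;
\item[(iii)] $\ga_1$ runs from $(-T,q^-)$ to $(T,q^+)$, with $q^\pm\in U$.
\end{enumerate}
The arc $\ga_2$ then runs from a point $(T,y^+)$ to a point $(-T,y^-)$ of $X_2$.
\end{dfn}

All guided curves lie in a fixed compact set $K\subset X$. The conditions are closed, so a $C^1$ limit of guided curves, if regular, is guided. Under the curvature bound they are also open.

\begin{prp}[isolation]\label{P:isolation}
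Let $\ga$ be a guided curve of curvature at most $\Lambda\eps$. Then $\ga$ meets each of the four faces exactly once and transversely,
\begin{equation}\label{E:y}
 |y^\pm-\Phi_q(q^\pm,0)|<\rho,
\end{equation}
and every closed curve sufficiently $C^1$-close to $\ga$ is guided.
\end{prp}

\begin{proof}
By Lemma \ref{L:chamber} and \eqref{E:delta}, the arcs $\ga_1$ and $\ga_2$ meet the faces only at their endpoints, where they are transverse and satisfy $|p|\le\eta$. In particular, $\ga$ enters $Y^+$ with a state $\zeta=(q^+,p)\in Z$. By Lemma \ref{L:lens}, it crosses $Y^+$ inside $\{|q|<R_0\}$ and passes transversely into $X_2$. Since $\ga^+$ stays in $Y^+$ and ends on $X_2$, it is exactly this crossing.

The final state of $\ga^+$ is within $\delta<\eta$ of $\Phi(\zeta)$. Together with the first part of \eqref{E:eta}, this gives \eqref{E:y} for the upper sign. This state is also the initial state of $\ga_2$, so
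\[
 |\Phi_p(\zeta)|<\eta+\delta<2\eta .
\]
By the second part of \eqref{E:eta}, $q^+\notin\partial U$. The same reasoning applies to $Y^-$, with $\ga$ traversed backwards.

Thus $q^\pm$ lie in the interior of $U\subset K_1$, and $y^\pm\in U'\subset K_2$. By Lemma \ref{L:chamber}(c), each $\ga_j$ lies over the interior of $D_j$. A $C^1$-close curve crosses the four faces at nearby points and nowhere else, and hence satisfies (i)--(iii).
\end{proof}

Let $\ga$ be as in the proposition, and let $\bar\ga_j$ be the projection of $\ga_j$ to $A_j$. Choose paths $c^\pm$ in $U$ from $0$ to $q^\pm$. Let $d^\pm$ be the path $\Phi_q(c^\pm,0)$ followed by the straight segment to $y^\pm$. It starts at $0$, and it lies in $U'$ by \eqref{E:y}. Define the \emph{pair} of $\ga$ to be $(a,b)$, where
\[
 a=[c^-*\bar\ga_1*(c^+)^{-1}]\in\Gamma_1,\qquad
 b=[d^+*\bar\ga_2*(d^-)^{-1}]\in\Gamma_2 .
\]
Every loop in $U$ based at $0$ is homotopic to a loop in $i_1(H)$, and $\Phi\circ i_1=i_2$. Hence another choice of $c^\pm$ changes the pair by a move
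\begin{equation}\label{E:move}
 (a,b)\longmapsto\big(\phi_1(f^-)\,a\,\phi_1(f^+)^{-1},\ \phi_2(f^+)\,b\,\phi_2(f^-)^{-1}\big),\qquad f^\pm\in F .
\end{equation}
By Lemma \ref{L:algebra}(b), the element
\[
 \mathcal I(\ga)=\psi_1(a)\,\psi_2(b)\in G
\]
is independent of $c^+$, and its conjugacy class is independent of $c^-$ as well.

Let $u$ be the direction of $\partial/\partial t$ at $(-T,0)\in X_1$. If $\ga$ starts in the direction $u$, then $q^-=0$. In this case we take $c^-$ constant, so that $\mathcal I(\ga)$ is a well-defined element of $G$.

\begin{prp}[invariance]\label{P:invariance}
Consider a $C^1$-continuous path of closed regular curves which begins at a guided curve. Suppose that each guided curve on this path has curvature at most $\Lambda\eps$. Then all curves on the path are guided, and the conjugacy class of $\mathcal I$ is constant along it. If they all start in the direction $u$, then $\mathcal I$ itself is constant.
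\end{prp}

\begin{proof}
The set of parameters at which the curve is guided is closed. By Proposition \ref{P:isolation} it is also open, and the four arcs vary continuously. Extending $c^\pm$ by short segments, we obtain the same pair for all nearby curves.
\end{proof}

\section{Construction of the homotopies}

\begin{prp}[realizing the relations]\label{P:homotopies}
There is a constant $c_2\ge1$, depending only on the fixed data, with the following property. If $\Lambda\ge c_2$ and $\eps$ is sufficiently small, then there exist arcs $\alpha$, $\beta$, $\lambda_s$ in $X$ and an integer $N$ such that:
\begin{enumerate}
\item[(a)] For each word $w=s_1\cdots s_k$, the curve $\ga_w$ is smooth and guided, starts in the direction $u$, and has curvature at most $c_2\eps$. For constant paths $c^\pm$ its pair is $(a_w,1)$, where
\[
 a_w=o^{2N}s_1\,o^{2N}s_2\cdots s_k\,o^{2N}.
\]
In particular, $\mathcal I(\ga_w)=w$ in $G$.
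\item[(b)] If $w$ and $w'$ are conjugate in $G$, then $\ga_w$ and $\ga_{w'}$ are joined by a $C^2$-continuous path of smooth guided curves of curvature at most $c_2\eps$. If $w=w'$ in $G$, these curves can all be taken to start in the direction $u$.
\end{enumerate}
\end{prp}

\begin{proof}
Every arc built below has curvature $O(\eps)$, with a constant which does not involve $\Lambda$ or $\delta$. We let $c_2$ be the largest of these finitely many constants, so that Lemma \ref{L:chamber} is applicable.

\emph{Step 1: a standard family.} For $h\in H$, let $\mu_h^\pm$ be the geodesic segment which leaves $X_1$ orthogonally at $(\pm T,i_1(h))$ and crosses $Y^\pm$. It depends continuously on $h$. By Lemma \ref{L:lens}, it reaches $X_2$ with a state within $\delta$ of $(i_2(h),0)$. So it arrives over a point $y(h)\in U'$ within $\delta$ of $i_2(h)$, and by \eqref{E:angle} it makes an angle $O(\eps)$ with the normal.

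Let $E$ be the space of quadruples $(h^-,h^+,\xi_1,\xi_2)$ where $h^\pm\in H$, $\xi_1$ is a homotopy class of paths in $A_1$ from $i_1(h^-)$ to $i_1(h^+)$, and $\xi_2$ is a homotopy class of paths in $A_2$ from $i_2(h^+)$ to $i_2(h^-)$. This is a covering space of $H\times H$. Using straight segments, we also regard $\xi_2$ as a class of paths from $y(h^+)$ to $y(h^-)$.

Given a point of $E$, traverse $\mu^+_{h^+}$ forwards and $\mu^-_{h^-}$ backwards. These segments provide an entering and an exiting unit vector for each chamber. Lift the two vectors to $\Hh^n$ as prescribed by $\xi_j$. By \eqref{E:clairaut} the lifts are $O(\eps)$-aligned. Join them by the standard arc of Lemma \ref{L:standard}, and project it to $\R\times A_j$. By Lemma \ref{L:chamber}, the projection lies in $[-T,T]\times D_j$. We obtain a smooth guided curve of curvature $O(\eps)$, depending continuously on the point of $E$. We start it at the point $(-T,i_1(h^-))$ of $X_1$. When $h^-$ is the vertex, it starts in the direction $u$.

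\emph{Step 2: the relations.} If both $h^\pm$ are the vertex, then $(\xi_1,\xi_2)$ is an element $(a,b)$ of $\Gamma_1\times\Gamma_2$. Call the resulting curve $\Sigma(a,b)$; its pair is $(a,b)$. Moving $h^+$ around a loop $f\in F$ deforms it, keeping $u$ fixed, to
\[
 \Sigma\big(a\,\phi_1(f),\ \phi_2(f)^{-1}b\big).
\]
If $\psi_1(a)=\psi_1(a')$, then Lemma \ref{L:algebra}(c) provides $f\in\ker\phi_2$ with $a'=a\phi_1(f)$. Hence $\Sigma(a,1)$ can be deformed to $\Sigma(a',1)$, keeping $u$ fixed. Moving $h^-$ and $h^+$ together around an arbitrary $f$ deforms $\Sigma(a,1)$ to $\Sigma(\phi_1(f)^{-1}a\phi_1(f),1)$. Since $\phi_1$ is onto, $\Sigma(a,1)$ can be freely deformed to $\Sigma(a',1)$ whenever $\psi_1(a)$ and $\psi_1(a')$ are conjugate.

\emph{Step 3: finitely many arcs.} Let $\Gamma_1$ act on $\Hh^n=\R\times\Hh^m$ by deck transformations, with base point $\tilde0\in\Hh^m$ over $0$. Let $v^\pm$ be the vector $\partial/\partial t$ at $(\pm T,\tilde 0)$. The generator $o$ translates along an axis in $\{t=0\}$. Let $v$ be a unit vector tangent to this axis, pointing in the direction of translation. We claim that for large $N$ the pairs
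\begin{equation}\label{E:pairs}
 (v^-,\,o^Nv),\qquad (o^{-N}v,\,s\,o^Nv)\quad(s\in S^{\pm1}),\qquad (o^{-N}v,\,v^+)
\end{equation}
are $2\eps$-aligned.

For the middle pairs, note that the ideal points $o^{-\infty}$ and $s\,o^{+\infty}$ are distinct. Otherwise, by discreteness, $sos^{-1}$ and $o^{-1}$ would have the same oriented axis and translation length, and hence be equal. This is impossible in a free group. Consequently, in each of the three cases the chord meets a bounded set independent of $N$. It follows that its angle with $o^{\pm N}v$, or with $s\,o^Nv$, tends to $0$. Its angle with $v^\pm$ is at most $2\eps$ by \eqref{E:clairaut}. This proves the claim.

Let $\alpha$, $\lambda_s$ and $\beta_0$ be the projections of the standard arcs joining the pairs \eqref{E:pairs}. Let $\beta$ be $\beta_0$ followed by the part of $\Sigma(1,1)$ outside $X_1$. The arc $\alpha*\lambda_{s_1}*\dots*\lambda_{s_k}*\beta_0$ is smooth and straight-ended, has curvature $O(\eps)$, and lifts to an arc from $v^-$ to $a_wv^+$. Lemma \ref{L:standard}(b) deforms this lift to $\sigma(v^-,a_wv^+)$ with curvature $O(\eps)$, uniformly in $w$. By Lemma \ref{L:chamber}, the whole deformation projects into $[-T,T]\times D_1$. Thus $\ga_w$ satisfies (a) and can be deformed to $\Sigma(a_w,1)$, keeping $u$ fixed. Since $\psi_1(a_w)=w$ in $G$, part (b) follows from Step 2.
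\end{proof}

\begin{proof}[Proof of the theorem]
Carry out the construction with $\Lambda=4c_2\ka_2/\ka_1$. Rescale the metric of $X$ so that the curvature bound $c_2\eps$ becomes $\ka_1/2$. Then $\Lambda\eps$ becomes $2\ka_2$. Identify $X\cong\mathbb S^1\times\R^{n-1}$ with an open subset of $B$. Using a cutoff function, choose a metric on $M$, again called $g$, which agrees with the rescaled model near $K$ and with $\bar g$ outside a compact subset of $X$.

Curvature is a continuous function of the $2$-jet of the curve and the $1$-jet of the metric. Hence, if $g'$ is sufficiently $C^1$-close to $g$ on $K$, then for curves in $K$:
\begin{enumerate}
\item[(i)] $g$-curvature at most $\ka_1/2$ implies $g'$-curvature less than $\ka_1$;
\item[(ii)] $g'$-curvature less than $\ka_2$ implies $g$-curvature at most $2\ka_2$.
\end{enumerate}
Let $\ka\in[\ka_1,\ka_2]$. By (i), the curves and homotopies of Proposition \ref{P:homotopies} have $g'$-curvature less than $\ka$. This proves the ``if'' parts of (a) and (b). By (ii), Proposition \ref{P:invariance} applies to any path in $\CC^\ka_{g'}$ or $\CC^\ka_{g'}(u,u)$ which begins at $\ga_w$. Its proof is unaffected by replacing $X$ with $M$, because $K$ is a compact subset of the open set $X$. Since $\mathcal I(\ga_w)=w$, this proves the ``only if'' parts.
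\end{proof}

\begin{proof}[Proof of the corollary]
Only the identity is conjugate to the identity. So, in either space, $\ga_w$ lies in the component of $\ga_\emptyset$ if and only if $w=1$ in $G$. This proves (a).

For (b), fix $L_0$ greater than the intrinsic diameter of $U$, and use only paths $c^\pm$ of length less than $L_0$. Two such choices differ by a move \eqref{E:move} with $f^\pm$ in a fixed finite subset of $F$. If a guided curve has length at most $L$, then the loops defining its pair lie in the compact sets $D_j$. Since $\Phi$ is locally Lipschitz, their lengths are bounded by a fixed multiple of $L+1$. Hence $a$ and $b$ have word length at most $C(L+1)$, for some integer $C$ independent of the curve.

Suppose that $\ga_w$ is joined to $\ga_\emptyset$ through curves of length at most $L$. As in the proof of Proposition \ref{P:invariance}, these curves are guided and their pairs can be chosen locally constant. Therefore $(a_w,1)$ is joined to $(a_\emptyset,1)$ by a chain of moves from our finite list, through pairs of words of length at most $C(L+1)$. The existence of such a chain can be checked by a finite search. Conversely, any such chain implies that $w=1$, because the moves preserve the conjugacy class of $\psi_1(a)\psi_2(b)$. A computable bound $L(|w|)$ would thus solve the word problem of $G$.
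\end{proof}

\begin{urmk}
The components themselves need not be of finite type. In the component of $\ga_w$ in $\CC^\ka_{g'}(u,u)$, a loop of curves makes $q^+$ trace a loop in $U$, and so defines an element of $F$. By \eqref{E:move}, this element lies in $F_0=\ker\phi_1\cap\ker\phi_2$. Moving $h^+$ as in Step 2 gives a section of this homomorphism, so $F_0$ is a retract of the fundamental group of the component. Now $F_0$ is normal of infinite index in the free group $F$. It is nontrivial, since it contains the product of the two edges spelling a relator $ss^{-1}$. Hence it is free of infinite rank, and the first Betti number of the component is infinite.
\end{urmk}

\end{document}
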